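# A short proof that finite groups of covariant dimension two embed in GL₂

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kraft and Schwarz proved that a finite group has covariant dimension at most 2 if and only if it embeds in $\mathrm{GL}_2(\mathbb C)$. Their proof, completed with Lötscher, is a long case analysis of finite groups. We give a short proof that builds a faithful two-dimensional representation directly from the covariant, using Lüroth's theorem and unique factorization of polynomials. The argument extends to every field of characteristic 0, and to characteristic $p$ for groups with no nontrivial normal $p$-subgroup.

## 1. Introduction

Let $G$ be a finite group. A *covariant* is a $G$-equivariant polynomial map $\varphi\colon V\to U$ between finite-dimensional complex representations. It is *faithful* if $G$ acts faithfully on $\varphi(V)$. The *covariant dimension* $\operatorname{covdim}G$ is the least value of $\dim\overline{\varphi(V)}$ over all faithful covariants.

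**Theorem 1** (Kraft–Schwarz [KS, Theorems 10.1 and 10.2]). *Let $d\in\{1,2\}$. Then $\operatorname{covdim}G\le d$ if and only if $G$ is isomorphic to a subgroup of $\mathrm{GL}_d(\mathbb C)$.*

The statement is false for $d=3$, since $\operatorname{covdim}S_5=3$ [KS, §§7–8].

**Previous work.** For $d=2$, the proof in [KS] has two halves.

* If $G$ has a faithful irreducible representation, it is shown to be a cyclic central extension of a dihedral group, $A_4$, $S_4$ or $A_5$. These extensions are listed using Schur multipliers and examined one by one.
* Otherwise $G$ is shown to be abelian by a minimal-counterexample argument. This uses Gaschütz's criterion and bounds on the covariant dimension of several families of groups.

Kraft, Lötscher and Schwarz [KLS] filled several gaps in this proof and simplified its auxiliary results by means of multihomogeneous covariants. The combination of [KS] and [KLS] is the simplest earlier proof I know. Duncan's classification of the groups of essential dimension 2 uses Theorem 1 as an input [D, §2.1].

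**What is new.** The proof in §3 treats all groups at once. It needs no list of polyhedral groups, no group cohomology, no criterion for faithful irreducible representations, and no result from [KS] or [KLS]. Passing to leading forms produces a rational function field $\mathbb C(p/q)$ and one further polynomial $f$. The span $W$ of $p$ and $q$ is a representation of $G$. Removing from $f$ its factors in $W$ leaves a semi-invariant $h$, and $h^eW$ is faithful for an explicit exponent $e$.

Section 4 extends the theorem to other ground fields. To my knowledge this extension is also new.

**Credit for ingredients.** Leading forms of covariants are used in [KS, §4]. Step 1 below is a standard valuation argument; compare [BR, Lemma 5.1] and [BRV, Lemmas 2.1 and 2.2]. The lifting from $\mathrm{PGL}_2$ to $\mathrm{GL}_2$ in Step 2 is the one behind Ledet's description of the groups of essential dimension one [Le]; see also [D, §3]. Steps 3 and 4 replace the case analysis. All four steps are proved in full.

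## 2. Two standard tools

**Leading forms.** For a nonzero polynomial $a\in\mathbb C[V]$, let $\bar a$ be its homogeneous part of highest degree. For a nonzero rational function $r=a/b$, put
$$\deg r=\deg a-\deg b,\qquad \bar r=\bar a/\bar b .$$
The map $r\mapsto\bar r$ is well defined and multiplicative. The action of $G$ preserves degrees and commutes with this map. The following rule is clear for polynomials, and follows for rational functions by taking a common denominator.

> $(*)$ Consider a finite sum of nonzero rational functions, and let $\delta$ be the largest degree of a term. Suppose the leading forms of the terms of degree $\delta$ add up to $\sigma\neq0$. Then the sum is nonzero, has degree $\delta$, and has leading form $\sigma$.

**Lüroth's theorem.** *If $F\subset k\subset F(x_1,\dots,x_n)$ are fields and $\operatorname{trdeg}_F k=1$, then $k=F(u)$ for some $u$.*

For this several-variable form over any field, see [I, S]. Over $\mathbb C$ it is the classical fact that a unirational curve is rational, which [KS] also uses. Recall that every $F$-automorphism of $F(u)$ is an invertible fractional linear substitution in $u$.

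## 3. Proof of Theorem 1

If $G\subset\mathrm{GL}_d(\mathbb C)$, the identity map of $\mathbb C^d$ is a faithful covariant, so $\operatorname{covdim}G\le d$.

Conversely, assume $G\neq1$ and let $\varphi\colon V\to U$ be a faithful covariant with $\dim\overline{\varphi(V)}\le d\le2$. Let $K\subset\mathbb C(V)$ be the field generated over $\mathbb C$ by the coordinates of $\varphi$. We use only the following properties of $K$:

> $(\mathrm H)$ $K$ is $G$-stable, $G$ acts faithfully on $K$, $\operatorname{trdeg}K\le d$, and $K$ contains an element of nonzero degree.

The last property holds because some coordinate of $\varphi$ is a nonconstant polynomial.

### Step 1. Pass to leading forms

By $(*)$, the set
$$k=\{0\}\cup\{\bar r : r\in K^\times,\ \deg r=0\}$$
is a $G$-stable subfield of $\mathbb C(V)$ containing $\mathbb C$. Choose $s\in K^\times$ of least positive degree, and put $f=\bar s$. We claim:

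* **(a)** $\operatorname{trdeg}k\le d-1$.
* **(b)** $gf/f\in k$ for all $g\in G$.
* **(c)** If $g\in G$ fixes $f$ and every element of $k$, then $g=1$.

For (a), let $r_1,\dots,r_m\in K^\times$ have degree 0 and algebraically independent leading forms. Let $P(y_1,\dots,y_m,z)$ be a nonzero polynomial, and let $Q(y)z^j$ be its leading term in $z$. In the expansion of $P(r_1,\dots,r_m,s)$, the leading forms of the terms of highest degree add up to $Q(\bar r_1,\dots,\bar r_m)f^j\neq0$. By $(*)$, $P(r_1,\dots,r_m,s)\neq0$. So $r_1,\dots,r_m,s$ are algebraically independent, and $m+1\le d$.

For (b), note that $gf/f$ is the leading form of $gs/s$, which has degree 0.

For (c), every $r\in K^\times$ has the form $r_0s^j$ with $\deg r_0=0$ and $j\in\mathbb Z$. Hence $g$ fixes $\bar r$ for all $r\in K^\times$. Suppose $g$ has order $m>1$, and choose $a\in K$ with $r=ga-a\neq0$. Then
$$r+gr+\dots+g^{m-1}r=0 .$$
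Every term has leading form $\bar r$, and $m\bar r\neq0$. This contradicts $(*)$.

Multiplying $f$ by a nonzero invariant does not affect (b) or (c). Multiplying by $\prod_{g\in G}gb$, where $b$ is a denominator of $f$, **we may assume that $f$ is a polynomial.**

If $k=\mathbb C$, then (b) and (c) say that $g\mapsto gf/f$ embeds $G$ in $\mathbb C^\times$, and we are done. By (a), this settles the case $d=1$. From now on $d=2$ and $\operatorname{trdeg}k=1$.

### Step 2. A two-dimensional representation

By Lüroth's theorem, $k=\mathbb C(p/q)$ with coprime $p,q\in\mathbb C[V]$. Put
$$W=\mathbb Cp+\mathbb Cq .$$
This space has dimension 2, and quotients of its nonzero elements lie in $k$. Any two linearly independent elements of $W$ are coprime, since a common divisor divides both $p$ and $q$.

Each $g\in G$ induces an automorphism of $k$, so
$$\frac{gp}{gq}=\frac{\alpha p+\beta q}{\gamma p+\delta q},\qquad \alpha\delta-\beta\gamma\neq0 .$$
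Both fractions are in lowest terms, so their numerators and denominators agree up to a constant factor. Therefore **$W$ is $G$-stable.**

### Step 3. A semi-invariant

Write
$$f=h\,w_1\cdots w_n,\qquad n\ge0,\quad w_i\in W,\quad h\in\mathbb C[V],$$
with $\deg h$ as small as possible. Then no nonconstant element of $W$ divides $h$.

Let $g\in G$. Since $gf/f$ and all $gw_i/w_i$ lie in $k$, so does $gh/h$. Factoring this rational function of $p/q$ into linear factors and cancelling gives
$$\frac{gh}{h}=c\,\frac{u_1\cdots u_m}{v_1\cdots v_m},\qquad c\in\mathbb C^\times,\quad u_i,v_j\in W\setminus\{0\},$$
where no $u_i$ is proportional to any $v_j$. Each $v_j$ divides $h\,u_1\cdots u_m$ and is coprime to every $u_i$. So $v_j$ divides $h$, and is therefore constant. Thus $h$ divides $gh$. As the two have the same degree,
$$gh=\chi(g)\,h$$
for a character $\chi\colon G\to\mathbb C^\times$.

### Step 4. Twist

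Let $N\subset G$ be the subgroup acting on $W$ by scalars, and let $\lambda(g)$ be the scalar for $g\in N$. Such a $g$ fixes $k$ pointwise and multiplies $f$ by $\chi(g)\lambda(g)^n$. By (c), the character $\chi\lambda^n$ is injective on $N$. In particular $N$ is cyclic.

Let $e$ be the product of those primes $\ell$ dividing $|N|$ for which $\lambda$ is nontrivial on the subgroup of $N$ of order $\ell$. (An empty product is 1.) We claim that **$G$ acts faithfully on the two-dimensional space $h^eW$.**

The kernel of this action is $\{g\in N:\chi(g)^e\lambda(g)=1\}$. Let $g\in N$ have prime order $\ell$.

* If $\lambda(g)\neq1$, then $\ell\mid e$, so $\chi(g)^e\lambda(g)=\lambda(g)\neq1$.
* If $\lambda(g)=1$, then $\ell\nmid e$, and $\chi(g)\neq1$ because $\chi\lambda^n$ is injective. So $\chi(g)^e\lambda(g)=\chi(g)^e\neq1$.

The kernel has no element of prime order, so it is trivial. Hence $G$ embeds in $\mathrm{GL}(h^eW)\cong\mathrm{GL}_2(\mathbb C)$. ∎

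The second half of the original case analysis [KS, Theorem 10.3] is now a corollary. If $\operatorname{covdim}G=2$ and $G$ has no faithful irreducible representation, then its faithful two-dimensional representation is diagonalizable. As $G$ is not cyclic, it is abelian of rank 2.

## 4. Other ground fields

This section is not needed for Theorem 1.

Let $F$ be any field. A covariant over $F$ is *faithful* if $G$ acts faithfully on the subfield $K\subset F(V)$ generated over $F$ by its coordinates. The least transcendence degree of such a $K$ is $\operatorname{covdim}_FG$; see [Lö]. Allowing all $G$-stable intermediate fields $F\subset K\subset F(V)$ with faithful action gives the *essential dimension* $\operatorname{ed}_FG$ of [BR].

Following [BRV], call $G$ *weakly tame* over $F$ if $\operatorname{char}F=0$, or if $G$ has no nontrivial normal subgroup whose order is a power of $\operatorname{char}F$.

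**Theorem 2.** *Let $G$ be weakly tame over $F$, and let $d\in\{1,2\}$. Then $\operatorname{covdim}_FG\le d$ if and only if $G$ embeds in $\mathrm{GL}_d(F)$.*

*Proof.* Repeat §3 with $F$ in place of $\mathbb C$. Properties of $\mathbb C$ were used in three places.

(i) The proof of (c) used $m\neq0$ in the ground field. The elements fixing $\bar s$ and every element of $k$ form a normal subgroup, namely the kernel of the action on $\{\bar r:r\in K^\times\}$. The argument given shows that this subgroup contains no element of prime order different from $\operatorname{char}F$. By Cauchy's theorem and weak tameness, it is trivial.

(ii) We used that $\operatorname{trdeg}k=0$ implies $k=F$. This holds because $F$ is algebraically closed in $F(V)$.

(iii) Step 3 used factorization into linear factors. Instead, write $f=h\,B(p,q)$, where $B$ is a binary form over $F$ of some degree $n\ge0$ and $h$ is a polynomial of least possible degree. Since $W$ is $G$-stable, $g(B(p,q))/B(p,q)\in k$. So $gh/h\in k$, and we can write
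$$gh/h=C(p,q)/D(p,q)$$
with coprime binary forms $C,D\in F[x,y]$ of equal degree.

The ideal $(C,D)$ contains a power of $y$, as one sees by homogenizing a Bézout identity for $C(x,1)$ and $D(x,1)$. By symmetry it contains a power of $x$. A common divisor of $C(p,q)$ and $D(p,q)$ thus divides powers of both $p$ and $q$, so it is constant. Hence $D(p,q)$ divides $h$, and is constant by the minimality of $\deg h$. As before, $gh=\chi(g)h$.

Steps 2 and 4 are unchanged. ∎

**The hypothesis cannot be dropped.** Let $G=(\mathbb Z/2)^2$ act on $\mathbb F_2[x,y_1,y_2]$ by
$$(a,b)\colon\quad x\mapsto x,\quad y_1\mapsto y_1+ax,\quad y_2\mapsto y_2+bx .$$
The polynomial $y=y_1+xy_2$ is sent to $y+ax+bx^2$. So $(x,x^2,y)$ is a faithful covariant of dimension 2. But $G$ does not embed in $\mathrm{GL}_2(\mathbb F_2)$, which has order 6.

The proof also gives the essential-dimension form of the theorem directly. Over $\mathbb C$, the following corollary applies to every group with nontrivial centre, and is the statement that Duncan [D, §2.1] takes from [KS] and [KLS].

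**Corollary 3.** *Let $G$ be weakly tame over $F$. Suppose $G$ has a central element $z$ of prime order $\ell$, and $F$ contains a primitive $\ell$-th root of unity $\zeta$. Then $\operatorname{ed}_FG\le2$ if and only if $G$ embeds in $\mathrm{GL}_2(F)$.*

*Proof.* The "if" direction is clear. Conversely, let $K\subset F(V)$ be a $G$-stable intermediate field with faithful action and $\operatorname{trdeg}K\le2$.

The proofs above work unchanged for any $G$-invariant grading of $F[V]$ in which the variables have positive degrees. Choose as variables a basis of $V^*$ consisting of eigenvectors of $z$. Give a variable degree $i\in\{1,\dots,\ell\}$ if its eigenvalue is $\zeta^i$. This grading is $G$-invariant because $z$ is central, and
$$z\bar r=\zeta^{\deg r}\,\bar r\qquad\text{for all } r\in F(V)^\times .$$
The element $z$ acts diagonalizably and nontrivially on the $F$-vector space $K$. So $zr=\zeta^jr$ for some $r\in K^\times$ with $\zeta^j\neq1$. Taking leading forms gives $\zeta^{\deg r}=\zeta^j$, so $\deg r\neq0$. Thus $K$ satisfies $(\mathrm H)$ with $d=2$, and the proof of Theorem 2 embeds $G$ in $\mathrm{GL}_2(F)$. ∎
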